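\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\VC}{\mathcal{V}}
\newcommand{\ot}{\otimes}
\newcommand{\co}{\colon}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\id}{id}

\title[Commuting past the standard Gaitsgory complex]{Commuting past the standard Gaitsgory complex:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

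\begin{abstract}
Elias attached to the standard representation of $\mathfrak{gl}_n$ an explicit pseudocomplex over the affine Hecke category. He computed its tensor product with the indecomposable object of any longest parabolic element, and deduced that it commutes naturally with the additive Hecke category, up to rotation. We give short proofs of both theorems. The pseudocomplex is read off from an algebra with two relations for each simple reflection, and the main step is to split one module into six cyclic summands.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Central objects in the affine Hecke category}\label{ssec:F}

Gaitsgory \cite{Gait} used nearby cycles to lift the center of the affine Hecke algebra to perverse sheaves on the affine flag variety; see \cite{ARiche} for a full account. In \cite{E}, Elias wrote down a counterpart of one of these sheaves, the one for the standard representation of $\mathfrak{gl}_n$, in the diagrammatic Hecke category. We begin with his definition.

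Fix $n \ge 2$ and a field $\Bbbk$ of characteristic zero, as in \cite{E}. Let $W$ be the Coxeter group of type $\tilde A_{n-1}$, with simple reflections $s_i$ indexed by $S = \Z/n\Z$, and let $\tau(i) = i+1$. Choose a realization of $W$ over $\Bbbk$ with the standard affine Cartan matrix. Let $\DC$ be the graded Karoubi envelope of its diagrammatic Hecke category \cite{EW}, with indecomposable objects $B_w(k)$, and put $B_i = B_{s_i}$.

The sum $\delta$ of the simple roots is $W$-invariant. A \emph{pseudocomplex} is a bounded sequence of objects and morphisms in $\DC$ with $d^2 \equiv 0$ modulo $\delta$. Pseudocomplexes form a category $\KC$, whose morphisms are homotopy classes of chain maps, with everything read modulo $\delta$. An object of $\KC$ is \emph{perverse} if it is isomorphic to a pseudocomplex whose $k$-th term is a sum of objects $B_w(k)$.

For $X \subsetneq S$, let $h_X$ be the product of the $s_i$ with $i \in X$, where $s_{i}$ precedes $s_{i-1}$ whenever both occur. Let $H_X$ be the Bott--Samelson object of a reduced expression for $h_X$; it is called $B_X$ in \cite{E}. Different reduced expressions are identified by $4$-valent vertices, each taken with the sign $-1$. When $X$ and $Y$ differ by one index, the \emph{signed dot} $H_X \to H_Y(1)$ is the dot of that color, multiplied by $-1$ for each strand to its left. The \emph{twisted standard complex} is
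\begin{equation}\label{eq:F}
\FC^k = \bigoplus_{X \in \mathcal{P}_k} H_X(k), \qquad \mathcal{P}_k = \{X \subsetneq S \mid n-1-|X|-|k| \in 2\Z_{\ge 0}\},
\end{equation}
with differential the sum of all signed dots between consecutive terms.

\subsection{The two theorems}

For $I \subsetneq S$ let $w_I$ be the longest element of $W_I$, and put $B_I = B_{w_I}$. Throughout, $J = \tau(I)$. When $J \subset X \subsetneq S$ we will see that $B_{w_I h_X}$ is a summand of $B_I H_X$, with inclusion and projection unique up to scalar. Set
\[
\NC_I^k = \bigoplus_{X \in \mathcal{P}_k,\ J \subset X} B_{w_I h_X}(k).
\]
The components of the differential of $\NC_I$ are the signed dots $B_I H_X \to B_I H_Y(1)$, composed with these inclusions and projections. The main results of \cite{E} are its Theorems 9.3 and 9.8, which read as follows.

\begin{thm}\label{thm:A}
For every $I \subsetneq S$, explicit Gaussian eliminations give homotopy equivalences $B_I \FC \simeq \NC_I \simeq \FC B_{\tau(I)}$. In particular, $B_I\FC$ is perverse.
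\end{thm}

\begin{thm}\label{thm:B}
For the standard affine realization and for the root realization, there are isomorphisms $\varphi_i \co B_i \FC \to \FC B_{i+1}$ whose composites along words define a natural isomorphism $(-) \ot \FC \to \FC \ot \tau(-)$ of functors $\DC \to \KC$.
\end{thm}

We reprove both theorems, with the same maps $\varphi_i$, and without using any result of \cite{E}. If $\Omega$ is the invertible object of the extended Hecke category which implements $\tau$, then Theorem \ref{thm:B} says that the Gaitsgory complex $\VC = \Omega\FC$ commutes naturally with $\DC$. As in \cite{E}, nothing is claimed about commuting $\VC$ past arbitrary complexes.

\subsection{The approach}

The proof in \cite[\S\S 9--14]{E} is the only one we know of. For Theorem \ref{thm:A} it determines descent sets, constructs idempotents for the summands of each $B_I H_X$, controls the zigzag terms in an iterated Gaussian elimination, and matches the left and right answers. For Theorem \ref{thm:B} it adds dimension counts based on the Soergel conjecture, a classification of autoequivalences of $\DC$, and computations of homotopies.

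We instead add the missing term $X = S$ to the cube of the $H_X$. The result is a supercommutative algebra $E$ with an evident presentation. Each $I$ determines a subalgebra $E_I$, obtained by adding up the odd generators along each block of $I$. Inducing $E_I$ on either side gives a summand of $E$, and the complement contributes nothing up to homotopy. This comes down to the single computation in Proposition \ref{prop:local}, and gives Theorem \ref{thm:A}.

Both equivalences $\NC_I \to B_I \FC$ and $\NC_I \to \FC B_J$ are induced by the inclusion $E_I \subset E$. Hence they visibly respect morphisms of the form $f \ot g \mapsto f \ot 1 \ot \cdots \ot 1 \ot g$. Together with one homotopy for polynomials, this formally implies Theorem \ref{thm:B}.

\subsection{Related work}

Achar and Rider \cite{ARider} found the same complex independently, as the nearby cycles of a parity sheaf. The description of $\FC$ by a full cube with two differentials, spread over a quadrant, is theirs \cite[Theorem 1.1 and \S 4]{ARider}, and follows the classical pattern of \cite{RZ}. Our blocks are the $\tau$-components of \cite{E}, and the four-term cancellation that we call a square can be seen in \cite[\S 12]{E}.

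The algebra comes from link homology. Presenting Bott--Samelson bimodules by one variable per edge is standard there \cite{Kh}. The modules $C_1$ and $T_m$ below are, in essence, the curved crossing of \cite{GH} and the curved Rickard complex of \cite{CLS,HRW2} for the colors $1$ and $m$. Proposition \ref{prop:local} is thus a form of the fork-slide equivalence \cite{HRW1}. We need a splitting that respects both differentials on the nose, because we go on to truncate, and so we prove it directly. For the finite analog of Theorem \ref{thm:B}, which concerns the Rouquier complex of a Coxeter braid, see \cite{MMV,LMRSW,EH}.

\subsection{Plan of the paper}

In \S\ref{sec:background} we list the standard facts that we use. In \S\ref{sec:mixed} we set up the homological algebra, and in \S\ref{sec:algebra} we introduce $E$. Theorem \ref{thm:A} is proven in \S\ref{sec:A} and Theorem \ref{thm:B} in \S\ref{sec:B}.

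%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background on Soergel bimodules}\label{sec:background}
%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The standard realization}\label{ssec:facts}

The \emph{standard affine realization} has polynomial ring $R = \Bbbk[x_1, \ldots, x_n, \delta]$, with variables of degree $2$. Define $x_i$ for all $i \in \Z$ by $x_{i+n} = x_i - \delta$. Then $s_i$ exchanges $x_i$ and $x_{i+1}$, the simple roots are $\alpha_i = x_i - x_{i+1}$, and $\tau(x_i) = x_{i+1}$. The \emph{root realization} is the span of the $\alpha_i$. We write $R^I$ for the invariants of $W_I$ and $\partial_s$ for the Demazure operator. We use the following facts.

\begin{enumerate}
\item[(a)] \cite{EW} Morphisms between Bott--Samelson objects are generated by polynomials, dots, trivalent vertices, and $4$- and $6$-valent vertices. Each graded morphism space $\HOM$ has a basis over the polynomial ring consisting of diagrams which do not depend on the realization. If $\underline w$ is reduced, then $\BS(\underline w)$ is the sum of $B_w$ and shifts of objects $B_x$ with $x<w$. Flipping diagrams upside-down is a duality which fixes every $B_w$ and respects tensor products.

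\item[(b)] \cite[Theorem 1.1 and \S 2.2]{Abe} For a faithful realization which is reflection faithful on finite dihedral parabolic subgroups, the functor $B_s \mapsto R \ot_{R^s} R(1)$ from $\DC$ to graded $R$-bimodules is fully faithful. This applies to the standard realization.

\item[(c)] \cite{EK,EW} Under this functor the enddot is multiplication, and the startdot sends $1$ to $x_i \ot 1 - 1 \ot x_{i+1}$. The split is $f \ot g \mapsto f \ot 1 \ot g$, and the merge is $f \ot h \ot g \mapsto f \partial_s(h) \ot g$. The $4$- and $6$-valent vertices preserve the \emph{$1$-tensor} $1 \ot \cdots \ot 1$.

\item[(d)] \cite{Will} One has $B_I \cong R \ot_{R^I} R(\ell(w_I))$. So each word $\underline w$ in $I$ gives a morphism
\[ \kappa_{\underline w} \co B_I \to \BS(\underline w), \qquad f \ot g \mapsto f \cdot (1 \ot \cdots \ot 1) \cdot g. \]

\item[(e)] \cite{EK} Let $I = \{s,t\}$. If $m_{st} = 2$ then $\kappa_{st}$ is an isomorphism. If $m_{st} = 3$, let $\psi \co B_s \to B_s B_t B_s$ be the split followed by a startdot in the middle. Then $(\kappa_{sts}, \psi) \co B_I \oplus B_s \to B_s B_t B_s$ is an isomorphism, and the $6$-valent vertex kills $\psi$.
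\end{enumerate}

For $\underline w$ reduced, the $1$-tensor spans the lowest degree of $\BS(\underline w)$, and $B_w$ is the indecomposable summand containing it. Indeed, the usual surjection from $\BS(\underline w)$ to the standard bimodule $R_w$ is nonzero on the $1$-tensor, and vanishes on summands supported on elements $x<w$.

\subsection{Changing the realization}\label{ssec:change}

The simple roots and the invariant $x_1 + \cdots + x_n$ form a basis of the linear part of $R$. Let $R'$ and $\DC'$ come from another realization with the same Cartan matrix. Sending roots to roots and $x_1 + \cdots + x_n$ to zero defines a map $R \to R'$ which commutes with $W$ and the Demazure operators. It gives a monoidal \emph{specialization} functor $\DC \to \DC'$, which takes $\FC$ to $\FC$. By (a), it acts on graded morphism spaces as $R' \ot_R (-)$.

We work in the standard realization from now on, and specialize at the end of each proof. We often omit grading shifts.

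%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Mixed modules and Gaussian elimination}\label{sec:mixed}
%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Squares}

The following is a curved variant of the mixed complexes of \cite{Kassel}.

\begin{defn}
Let $P$ be a graded commutative ring. A \emph{mixed module} of \emph{curvature} $c \in P$ is a finite direct sum $M = \bigoplus_{j \ge 0} M^j$ of graded $P$-modules, with $P$-linear maps $p \co M^j \to M^{j+1}$ and $q \co M^j \to M^{j-1}$ of degree $1$, such that
\[ p^2 = q^2 = 0, \qquad pq+qp = c. \]
We call $j$ the \emph{level}. We say that $M$ is a \emph{square} on a submodule $G = \bigoplus G^j$ if the map
\begin{equation}\label{eq:square}
(1,p,q,pq) \co G^{\oplus 4} \to M
\end{equation}
is bijective. In this case $G^0 = 0$, since $q$ vanishes on $M^0$.
\end{defn}

Direct sums of squares are squares, and extension of scalars preserves squares. Mixed modules are tensored using the Koszul sign rule for the level, and their curvatures add. The next lemma is the familiar fact that free modules over a Hopf algebra form a tensor ideal, adapted to this setting.

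\begin{lemma}\label{lem:tensor}
If $M$ is a square on $G$ and $M'$ is any mixed module, then $M \ot M'$ is a square on $G \ot M'$. The same holds in the other order.
\end{lemma}

\begin{proof}
Modulo $G \ot M'$ we have $p(g \ot m) \equiv pg \ot m$ and $q(g \ot m) \equiv qg \ot m$. Modulo $(G \oplus pG \oplus qG) \ot M'$ we have $pq(g \ot m) \equiv pqg \ot m$. So \eqref{eq:square} is triangular with invertible diagonal.
\end{proof}

\subsection{From mixed modules to pseudocomplexes}

Let $M$ be a mixed module of $R$-bimodules, with curvature $\delta$, and suppose that $M^j \in \DC$ for $j \ge 1$. Define
\begin{equation}\label{eq:Psi}
\Psi(M)^k = \bigoplus_{a,b \ge 0,\ a-b = k} M^{a+b+1}(k), \qquad d = p+q.
\end{equation}
Here $p$ goes from position $(a,b)$ to $(a+1,b)$, while $q$ goes from $(a,b)$ to $(a,b-1)$ and is omitted when $b=0$. Each component of $d^2$ is $0$ or $\delta$, so this is a pseudocomplex. The construction is additive and functorial in $M$, and commutes with tensoring by an object of $\DC$ on either side.

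\begin{lemma}\label{lem:contract}
If $M$ is a square, then Gaussian elimination reduces $\Psi(M)$ to zero.
\end{lemma}

\begin{proof}
For $(a,b) \in \Z^2$ with $j = a+b+1 \ge 1$, consider the four objects
\[ G^j \text{ at } (a,b), \quad pG^j \text{ at } (a+1,b), \quad qG^j \text{ at } (a,b-1), \quad pqG^j \text{ at } (a+1,b-1), \]
and keep those whose position has nonnegative coordinates. Modulo $\delta$ we have $qp = -pq$, so $\Psi(M)$ is the direct sum of the resulting pieces. A piece is empty unless $a \ge -1$ and $b \ge 0$. If $a \ge 0$ and $b \ge 1$, cancel the isomorphisms $G^j \to pG^j$ and $qG^j \to pqG^j$. If $a \ge 0$ and $b = 0$, the piece is the isomorphism $G^j \to pG^j$. If $a=-1$ then $b = j \ge 1$, and the piece is the isomorphism $pG^j \to pqG^j$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The algebra behind the standard complex}\label{sec:algebra}
%%%%%%%%%%%%%%%%%%%%%%%%%

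\subsection{Generators and relations}

\begin{defn}
For $m \ge 1$, let $C_m$ be the supercommutative algebra with even generators $y_1, \ldots, y_m, z_1, \ldots, z_{m+1}$ of degree $2$, odd generators $\xi_1, \ldots, \xi_m$ of degree $1$, and relations
\begin{equation}\label{eq:relations}
(z_{i+1} - y_i)(z_i - z_{i+1}) = 0, \qquad (z_{i+1} - y_i)\,\xi_i = 0 \qquad (1 \le i \le m).
\end{equation}
The level of a monomial is its number of odd generators. Let $p$ be left multiplication by $\xi_1 + \cdots + \xi_m$. Let $q$ be the odd derivation which kills the even generators and has $q(\xi_i) = z_i - z_{i+1}$.
\end{defn}

The derivation $q$ is well defined, as it takes the second relation to the first. Thus $C_m$ is a mixed module of curvature $z_1 - z_{m+1}$. Put $x_i = y_i + z_i - z_{i+1}$ in $C_m$. This definition and the first relation together are equivalent to the identity
\begin{equation}\label{eq:vertex}
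(u - x_i)(u - z_{i+1}) = (u - z_i)(u - y_i)
\end{equation}
of polynomials in $u$.

Now let $E = C_n$ and $\delta = z_1 - z_{n+1}$. Extend the indices to $\Z$ by $y_{i+n} = y_i - \delta$, $z_{i+n} = z_i - \delta$ and $\xi_{i+n} = \xi_i$. Any $n$ consecutive indices then give the same presentation of $E$, so we are free to rotate the indices. We make $E$ an $R$-bimodule as follows:
\[ x_i \in R \text{ acts on the left as } x_i, \qquad x_{i+1} \in R \text{ acts on the right as } y_i. \]
The element $\delta \in R$ acts as $\delta$ on both sides. As a bimodule, we shift $E$ so that $1$ has degree $-n$.

\subsection{Recovering the complex}

For $X \subset S$ let $1_X$ be the product of the $\xi_i$ with $i \notin X$, in increasing order of $i \in \{1, \ldots, n\}$. It has degree $-|X|$, and $E = \bigoplus_X E^0 \cdot 1_X$.

\begin{prop}\label{prop:model}
For $X \subsetneq S$ there are isomorphisms $E^0 \cdot 1_X \cong H_X$, taking $1_X$ to the $1$-tensor up to sign, which identify $\Psi(E)$ with $\FC$.
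\end{prop}

\begin{proof}
The polynomial $x_i$ slides through every factor of $H_X$ except $B_i$ and $B_{i-1}$. Let $z_i$ act on $H_X$ by inserting $x_i$ anywhere to the right of $B_i$ and to the left of $B_{i-1}$, where an absent factor imposes no condition. This action commutes with $4$-valent vertices.

Rotate so that $n \notin X$, and view $H_X$ as a tensor product of rings, indexed by $i = n-1, \ldots, 1$, with $i$-th factor $B_i$ or $R$. It is generated over $\Bbbk[\delta]$ by the three values $x_i$, $z_i$, $y_{i-1}$ which the variable $x_i$ takes from left to right, for $1 \le i \le n$, where $z_n = x_n$ and $z_1 = y_0$. A factor $B_i$ imposes the relation \eqref{eq:vertex}. A factor $R$ imposes $x_i = z_i$ and $z_{i+1} = y_i$, and the conditions $z_n = x_n$, $z_1 = y_0$ are these same equations for $i=n$. This is the presentation of $E^0 \cdot 1_X$.

In these terms the enddot of color $i$ is the quotient map, and the startdot is multiplication by $x_i - y_i = z_i - z_{i+1}$. Up to sign, these are the components of $p$ and $q$. To match the signs, attach to a reduced expression $s_{i_1} \cdots s_{i_r}$ the monomial $\theta_{i_1} \cdots \theta_{i_r}$ in anticommuting variables. The signs of \S\ref{ssec:F} on $4$-valent vertices, startdots and enddots are those of reordering, of multiplication by $\theta_i$, and of $\partial_{\theta_i}$. The bijection
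\begin{equation}\label{eq:signs}
\xi_{j_1} \cdots \xi_{j_r} \mapsto \partial_{\theta_{j_1}} \cdots \partial_{\theta_{j_r}} (\theta_n \cdots \theta_1)
\end{equation}
turns $\xi_i$ into $\partial_{\theta_i}$ and $\partial_{\xi_i}$ into $\theta_i$, as required. Finally, $X \in \mathcal{P}_k$ if and only if $n - |X| = a+b+1$ and $k = a-b$ for some $a,b \ge 0$.
\end{proof}

\begin{example}\label{ex:two}
For $n=2$ we have $E^2 \cong R$ and $E^1 \cong B_0 \oplus B_1$. The positions $(0,1)$, $(0,0)$, $(1,0)$ give $\FC = \big(R(-1) \to B_0 \oplus B_1 \to R(1)\big)$. The bimodule $E^0$ is not a Soergel bimodule, and it never appears in $\Psi(E)$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tensoring with a longest element}\label{sec:A}
%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{One block}

In $C_m$ write $z = z_1$ and $z' = z_{m+1}$. Let $P = \Bbbk[y_1, \ldots, y_m, z, z']$ and $f = \prod_{i=1}^m (z' - y_i)$. Define
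\[ T_m = P[\xi]/\big(f \cdot (z-z'),\ f\xi\big), \]
where $\xi$ is odd. This is a mixed module over $P$, with $p(1) = \xi$ and $q(\xi) = z-z'$.

\begin{prop}\label{prop:local}
Sending $\xi$ to $\xi_1 + \cdots + \xi_m$ embeds $T_m$ in $C_m$. As mixed modules over $P$ we have $C_m = T_m \oplus K_m$, where $K_m$ is a square containing $\xi_2, \ldots, \xi_m$.
\end{prop}

\begin{proof}
For $m=1$ we have $C_1 = T_1$. For $m>1$ write $y = y_1$ and $v = z_2$. Then $C_m = C_1 \ot_{\Bbbk[v]} C_{m-1}$, where $C_{m-1}$ uses the indices $2, \ldots, m$. By induction and Lemma \ref{lem:tensor}, $C_m$ is the direct sum of $D = C_1 \ot_{\Bbbk[v]} T_{m-1}$ and a square containing $\xi_3, \ldots, \xi_m$. Put
\[ \eta = \xi_2 + \cdots + \xi_m, \qquad g = \prod_{i=2}^m (z'-y_i), \qquad e = v - z', \]
so that $f = (z'-y)g$ and
\[ D = P[v,\xi_1,\eta]/\big((v-y)(v-z),\ (v-y)\xi_1,\ ge,\ g\eta\big). \]

The ring $P[v]/((v-y)(v-z))$ has $P$-basis $\{1,e\}$. In it $e^2 \equiv -(z'-y)(z'-z)$ modulo $Pe$, so the ideal generated by $ge$ is $P f(z-z') \oplus P ge$. This describes $D^0$. On multiples of $\xi_1$ we have $v = y$, and on multiples of $\eta$ we have $g=0$. Hence $D$ is the direct sum of six cyclic $P$-modules:
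\[
\begin{array}{c|cccccc}
\text{generator} & 1 & \xi_1 & \eta & \xi_1\eta & e & e\eta \\ \hline
\text{annihilator} & f\cdot(z-z') & f & g & g & g & g
\end{array}
\]
Now
\begin{equation}\label{eq:pq}
p\eta = \xi_1\eta, \qquad q\eta = e, \qquad pq\eta = e\eta + (y-z')\xi_1.
\end{equation}
Since $g$ kills $(y-z')\xi_1$, we may replace the generator $e\eta$ by $pq\eta$. Since $f$ kills $\eta$, we may then replace $\xi_1$ by $\xi_1+\eta$. The first two summands now form $T_m$, and the last four form a square on $P\eta$. The sum $K_m$ of our two squares contains $\eta$ and $\xi_3, \ldots, \xi_m$, hence also $\xi_2$.
\end{proof}

\subsection{All blocks, on both sides}\label{ssec:blocks}

Fix $I \subsetneq S$. Cut the cycle $S$ between $i$ and $i+1$ for each $i \notin I$, and call the resulting intervals \emph{blocks}. Then $W_I$ permutes the $x_i$ within each block, and $W_J$ does the same for the $y_i$. The first elements of the blocks are exactly the elements of $S \setminus J$.

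\begin{defn}
Let $E_I \subset E$ be the subalgebra generated by the left action of $R^I$, the right action of $R^J$, the elements $z_l$ for $l \notin J$, and the elements $\xi_A = \sum_{i \in A} \xi_i$ for all blocks $A$.
\end{defn}

This subalgebra is stable under $p$ and $q$. Note that $E_I \subset E_{\{i\}}$ for $i \in I$.

\begin{prop}\label{prop:global}
The multiplication maps $E_I \ot_{R^J} R \to E$ and $R \ot_{R^I} E_I \to E$ are injective. Their images have complements which are squares of $(R^I,R)$-bimodules and of $(R,R^J)$-bimodules, respectively.
\end{prop}

\begin{proof}
Rotate so that $n \notin I$, making the blocks intervals in $\{1, \ldots, n\}$. Now let $P$ be the polynomial ring in $\delta$, the $y_i$, and the $z_l$ with $l \notin J$, where $1 \le i,l \le n$. Then $E$ is the tensor product of one copy of $C_{|A|}$ for each block $A$, with scalars extended to $P$. By Proposition \ref{prop:local} and Lemma \ref{lem:tensor},
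\begin{equation}\label{eq:split}
E = T \oplus K
\end{equation}
over $P$, where $T$ is the tensor product of the $T_{|A|}$ and $K$ is a square.

Let $P^J \subset P$ be the subring of polynomials symmetric in the $y_i$ of each block, so that $P = P^J \ot_{R^J} R$. For a block $A = \{l, \ldots, r\}$, repeated use of \eqref{eq:vertex} gives
\begin{equation}\label{eq:block}
(u - z_{r+1}) \prod_{i \in A} (u - x_i) = (u - z_l) \prod_{i \in A} (u - y_i).
\end{equation}
Dividing by the monic polynomial $u - z_{r+1}$, we see that $R^I$ acts on the left through elements of $P^J$. So every $P$-submodule of $E$ is an $(R^I,R)$-subbimodule, and $E_I$ is generated by $P^J$ and the $\xi_A$.

The relations defining $T$ have coefficients in $P^J$. Thus $T = T^J \ot_{R^J} R$, where $T^J$ is the $P^J$-algebra with the same presentation. Since $R$ is free over $R^J$, the algebra $T^J$ embeds in $T$, and its image is $E_I$. This proves the claims about the first map.

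For the second map, consider the involution
\[ z_i \mapsto -z_{1-i}, \qquad x_i \mapsto -y_{-i}, \qquad y_i \mapsto -x_{-i}, \qquad \xi_i \mapsto \xi_{-i}. \]
Up to sign it takes the relations \eqref{eq:relations} for $i$ to those for $-i$. So it is an automorphism of $E$, and it fixes $\delta$ and commutes with $p$ and $q$. It exchanges the left and right actions, up to relabeling, and takes $E_I$ to the subalgebra defined by the blocks $-A$. The second case therefore follows from the first.
\end{proof}

We record two more properties of \eqref{eq:split}, keeping the notation of this proof. First, $T = \bigoplus_{X \supset J} T_X$ with $T_X = P\zeta_X$, where $\zeta_X$ is obtained from $1_X$ by replacing each $\xi_l$ by $\xi_A$ for the block $A$ starting at $l$. The projection $\pi \co E \to T$ is the tensor product of the projections for the blocks. Each of these preserves the level, fixes $1$, sends the first $\xi_l$ to $\xi_A$, and kills all other monomials in the $\xi_i$. Hence
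\begin{equation}\label{eq:pi}
\pi(1_X) = \zeta_X \ \text{ and } \ \pi(E^0 \cdot 1_X) = T_X \quad \text{if } J \subset X, \qquad\quad \pi(1_X) = 0 \quad \text{otherwise}.
\end{equation}

Second, \eqref{eq:vertex} gives
\begin{equation}\label{eq:rigid}
\sum_{i \in A} (x_i - y_i) = z_l - z_{r+1}, \qquad \sum_{i=1}^n (x_i^2 - y_i^2) = z_1^2 - z_{n+1}^2 = \delta(2z_1 - \delta).
\end{equation}
So, once $\delta$ is inverted, the action of $P$ is generated by the left action of $R^I$ and the right action of $R$.

\subsection{The minimal complex}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $N = R \ot_{R^I} E_I \ot_{R^J} R\,(\ell(w_I))$. By Proposition \ref{prop:global}, the inclusion $E_I \subset E$ makes $N$ a summand of both $B_I E$ and $E B_J$, and both complements are squares. Apply $\Psi$. By Proposition \ref{prop:model} and Lemma \ref{lem:contract} we obtain homotopy equivalences
\begin{equation}\label{eq:roof}
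B_I \FC \xleftarrow{\ \lambda_I\ } \Psi(N) \xrightarrow{\ \rho_I\ } \FC B_J,
\end{equation}
whose inverses are the Gaussian eliminations of that lemma. It remains to recognize $\Psi(N)$ as $\NC_I$.

\emph{The objects.} We have $N = \bigoplus_{X \supset J} N_X$ with $N_X = R \ot_{R^I} T_X$. Let $J \subset X \subsetneq S$. Let $\lambda_X \co N_X \to B_I H_X$ be the component of the inclusion $N \subset B_I E$, and let $\pi_X \co B_I H_X \to N_X$ be induced by $\pi$. These maps are $P$-linear and exchange $\zeta_X$ with $1_X$, so $\pi_X \lambda_X = \id$. Thus $N_X$ is a summand of $B_I H_X$ containing the $1$-tensor.

By \eqref{eq:rigid}, $\zeta_X$ generates the bimodule $N_X$ after $\delta$ is inverted. Soergel bimodules have no $\delta$-torsion, so a morphism from $N_X$ to any of them is determined by its value on $\zeta_X$. It follows that the spaces
\begin{equation}\label{eq:homs}
\HOM(N_X,N_X) \quad\text{and}\quad \HOM(N_X, B_I H_X)
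\end{equation}
vanish in negative degrees and are one-dimensional in degree zero. In particular, $N_X$ is indecomposable.

If $i \in I$ then $i+1 \in X$, so no reduced expression for $h_X$ begins with $s_i$. Hence $h_X$ is minimal in $W_I h_X$, and $\ell(w_I h_X) = \ell(w_I) + \ell(h_X)$. So $N_X$ is the summand containing the $1$-tensor in the Bott--Samelson bimodule of a reduced expression for $w_I h_X$, that is, $N_X \cong B_{w_I h_X}$. By \eqref{eq:homs} and duality, $\lambda_X$ and $\pi_X$ are the only possible inclusion and projection, up to scalar. The choice of scalars does not affect the isomorphism class of $\NC_I$.

\emph{The differential.} Since $\pi$ commutes with $p$ and $q$, we have $d\zeta_X = \pi(d1_X)$. The terms of $d1_X$ which lie in some $H_Y$ with $J \not\subset Y$ come from $p$, so they equal $\pm 1_Y$, and $\pi$ kills them by \eqref{eq:pi}. By linearity, the differential on $N_X$ is therefore the sum over $Y \supset J$ of the maps $\pi_Y \circ (\text{signed dot}) \circ \lambda_X$. This is the differential of $\NC_I$.

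\emph{Other realizations.} Specialization (\S\ref{ssec:change}) preserves direct sum decompositions, Gaussian eliminations, and our description of \eqref{eq:homs} in degrees $\le 0$. So $N_X$ stays indecomposable, as does the cyclic bimodule $B_I$, for the same reason. Their complements in the Bott--Samelson objects of reduced expressions are still built from summands of shorter Bott--Samelson objects. Hence they specialize to $B_{w_I h_X}$ and $B_I$, and the theorem holds in general.
\end{proof}

\begin{example}
Continue Example \ref{ex:two} with $I = \{1\}$. There is a single block, so $\Psi(N)$ is the single object $B_1B_0$, in position $(0,0)$. The complement $K$ is the square on $P\xi_2$, which has level $1$. It contributes two pieces in Lemma \ref{lem:contract}, with $(a,b) = (-1,1)$ and $(0,0)$. They cancel $B_1(-1)$ and $B_1(1)$ against the two summands of $B_1B_1$.
\end{example}

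%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Naturality of the twisting isomorphism}\label{sec:B}
%%%%%%%%%%%%%%%%%%%%%%%%%

Using \eqref{eq:roof}, put $\varphi_I = \rho_I \lambda_I^{-1} \co B_I\FC \to \FC B_J$ in $\KC$, and let $\varphi_i = \varphi_{\{i\}}$. We equip $R$ with the identity of $\FC$. We extend $\varphi$ to shifts and direct sums in the evident way, and to tensor products by $\varphi_{BB'} = (\varphi_B \ot \id)(\id \ot \varphi_{B'})$. Say that a homogeneous morphism $f \co B \to B'$ between such objects \emph{slides} if
\[ \varphi_{B'} \circ (f \ot \id_\FC) = (\id_\FC \ot \tau(f)) \circ \varphi_B \quad \text{in } \KC. \]
Sliding morphisms are closed under linear combinations, composition, tensor products and inverses. A morphism out of a direct sum slides if its components do. In particular:
\begin{equation}\label{eq:cancel}
\text{if $g$ is an isomorphism, and $g$ and $f \circ g$ slide, then $f$ slides.}
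\end{equation}

\subsection{Two kinds of morphisms which slide}

\begin{lemma}\label{lem:kappa}
For any word $\underline w = (i_1, \ldots, i_r)$ in $I$, possibly empty, $\kappa_{\underline w}$ slides.
\end{lemma}

\begin{proof}
For $0 \le j \le r$ define a chain map
\[ \nu_j \co \Psi(N) \to B_{i_1} \cdots B_{i_j}\, \FC\, B_{i_{j+1}+1} \cdots B_{i_r+1}, \qquad f \ot c \ot g \mapsto f \cdot (\mathbf 1 \ot c \ot \mathbf 1) \cdot g, \]
where $c \in E_I$ and each $\mathbf 1$ is a $1$-tensor. It is well defined because $R^I$ commutes with the left $1$-tensor and $R^J$ with the right one. Let $j \ge 1$. Since $E_I \subset E_{\{i_j\}}$, the same formula defines a map to
\[ B_{i_1} \cdots B_{i_{j-1}}\, \NC_{\{i_j\}}\, B_{i_{j+1}+1} \cdots B_{i_r+1}. \]
Following it by $\lambda_{\{i_j\}}$ gives $\nu_j$, and following it by $\rho_{\{i_j\}}$ gives $\nu_{j-1}$. So $\varphi_{i_j}$ carries $\nu_j$ to $\nu_{j-1}$, and hence $\varphi_{\BS(\underline w)} \nu_r = \nu_0$. As $\nu_r = (\kappa_{\underline w} \ot \id)\lambda_I$ and $\nu_0 = (\id \ot \tau(\kappa_{\underline w}))\rho_I$, this is the claim.
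\end{proof}

The homotopy in the next proof is a variant of the one in \cite[\S 14.5]{E}.

\begin{lemma}\label{lem:poly}
Polynomials slide.
\end{lemma}

\begin{proof}
We must show that $x_i - y_i$ acts by zero on $\FC$ in $\KC$. Let $\chi$ be the projection of $E$ onto the summands $E^0 \cdot 1_X$ with $i \notin X$. As operators on $E$,
\[ p\xi_i + \xi_i p = 0, \qquad q\xi_i + \xi_i q = x_i - y_i, \qquad \chi p - p\chi = \xi_i. \]
Let $h$ be multiplication by $\xi_i$, from position $(a,b)$ to $(a,b+1)$. Then $dh+hd$ equals $x_i - y_i$ where $b>0$, and $x_i - y_i - \xi_i q$ where $b=0$.

Let $h'$ be $\chi q$ from $(a,0)$ to $(a-1,0)$, and zero where $b>0$. This makes sense even for $a=0$, because $\chi$ vanishes on $E^0$. Where $b>0$ we have $dh'+h'd = 0$, since $q^2=0$. Where $b=0$ we have
\[ dh'+h'd = p\chi q + \chi qp = \delta\chi - \xi_i q. \]
So $h-h'$ is a nulhomotopy of $x_i - y_i$ modulo $\delta$.
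\end{proof}

\subsection{The remaining generators}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We show that every generator of $\DC$ slides. Polynomials slide by Lemma \ref{lem:poly}. The enddot and the split are the maps $\kappa$ for $I = \{s\}$ and the words of length $0$ and $2$, so they slide by Lemma \ref{lem:kappa}.

\emph{The merge.} Let $s = s_i$, and let $\kappa'$ be the split followed by multiplication by $x_i$ in the middle region. Since $R = R^s \oplus x_iR^s$, the sliding morphism $(\kappa_{ss},\kappa') \co B_s \oplus B_s \to B_sB_s$ is an isomorphism. Its composite with the merge $\mu_s$ is $(0,\id)$. By \eqref{eq:cancel}, $\mu_s$ slides.

\emph{The startdot.} The startdot $\iota_s$ is the unit for $\mu_s$, and we imitate the proof that units are unique. Write $t = \tau(s)$, let an object stand for its identity map, and put $\gamma = \varphi_s^{-1} \circ \FC\iota_t$. Since $\mu_s$ slides,
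\[ \varphi_s \circ \mu_s\FC \circ B_s\gamma = \FC\mu_t \circ \varphi_s B_t \circ B_s\FC\iota_t = \FC\mu_t \circ \FC B_t \iota_t \circ \varphi_s = \varphi_s. \]
Thus $\mu_s\FC \circ B_s\gamma = \id$, and
\[ \iota_s\FC = \mu_s\FC \circ B_s\gamma \circ \iota_s\FC = \mu_s\FC \circ \iota_sB_s\FC \circ \gamma = \gamma. \]
This says that $\iota_s$ slides.

\emph{The two-color vertices.} These exist only when $n \ge 3$, so that any two distinct simple reflections $s,t$ form a proper subset $I$ of $S$. The $4$-valent vertex carries the isomorphism $\kappa_{st}$ to $\kappa_{ts}$. The $6$-valent vertex carries the isomorphism $(\kappa_{sts},\psi)$ to $(\kappa_{tst},0)$, and $\psi$ slides because it is built from a split and a startdot. Both vertices slide by \eqref{eq:cancel}.

So $\varphi$ is natural on Bott--Samelson objects, and it extends uniquely to the Karoubi envelope. This proves the theorem for the standard realization. The category of the root realization maps to $\DC$ compatibly with $\tau$, and specialization is a left inverse to this functor. Specializing the naturality squares therefore proves the theorem for the root realization.
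\end{proof}

\subsection{An explicit formula}

Finally, we check that $\varphi_i$ is the very map defined in \cite[\S 14.3]{E}. Rotate so that $i=1$, and put $e = z_2 - z_3$. Our map is $\varphi_1 = \rho_{\{1\}} \circ \pi$. It commutes with right multiplication by $\xi_3, \ldots, \xi_n$, and by \eqref{eq:pq} its values on the six generators from Proposition \ref{prop:local} are
\begin{equation}\label{eq:explicit}
1 \mapsto 1, \qquad \xi_1 \mapsto \xi_1+\xi_2, \qquad e\xi_2 \mapsto (z_3 - y_1)(\xi_1+\xi_2), \qquad e,\ \xi_2,\ \xi_1\xi_2 \mapsto 0.
\end{equation}
Here $y_1$ acts on the far right of $\FC B_2$. By \eqref{eq:rigid}, a bimodule map $B_1\FC \to \FC B_2$ is determined by its values on these elements times monomials in $\xi_3, \ldots, \xi_n$.

Let $1,2 \notin X$ and $\varepsilon = (-1)^{|X|+1}$. Elias's map is zero on $B_1H_X$. On $B_1H_{X \cup \{1,2\}}$, when this occurs, it is a $6$-valent vertex, composed with $4$-valent vertices. From $B_1B_1H_X \oplus B_1H_XB_2$ to $B_1H_XB_2 \oplus H_XB_2B_2$ it is
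\[ \begin{pmatrix} \text{merge} \ot \id \ot \text{startdot} & \varepsilon\, \id \\ \varepsilon\, \text{cap} \ot \id \ot \text{cup} & \text{enddot} \ot \id \ot \text{split} \end{pmatrix}. \]
The $6$-valent vertex preserves $1$, and it kills $e$, which lies in the image of $\psi$. The elements $\xi_2$ and $\xi_1$ correspond to the $1$-tensors of $B_1H_X$ and $H_XB_2$, with relative sign $\varepsilon$ by \eqref{eq:signs}. So the second column gives $\xi_1 \mapsto \xi_1+\xi_2$. The merge and the cap kill $\xi_2$, and send $e\xi_2 = (x_2 - y_2)\xi_2$ to minus the $1$-tensor. The startdot and the cup send $1$ to $y_1 - z_3$. Thus Elias's map also has the values \eqref{eq:explicit}, and the two maps agree.

\begin{thebibliography}{99}

\bibitem{Abe} N.~Abe. A bimodule description of the Hecke category. \emph{Compos. Math.}, 157:2133--2159, 2021. arXiv:1901.02336.

\bibitem{ARiche} P.~N. Achar and S.~Riche. \emph{Central sheaves on affine flag varieties}. Panor. Synth. 64, Soc. Math. France, 2025.

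\bibitem{ARider} P.~N. Achar and L.~Rider. Nearby cycles for parity sheaves on a divisor with simple normal crossings. \emph{J. Singul.}, 20:311--341, 2020. arXiv:1812.07924.

\bibitem{CLS} S.~Cautis, A.~D. Lauda, and J.~Sussan. Curved Rickard complexes and link homologies. arXiv:1901.08195.

\bibitem{E} B.~Elias. Gaitsgory's central sheaves via the diagrammatic Hecke category. arXiv:1811.06188.

\bibitem{EH} B.~Elias and M.~Hogancamp. Drinfeld centralizers and Rouquier complexes. arXiv:2412.20633.

\bibitem{EK} B.~Elias and M.~Khovanov. Diagrammatics for Soergel categories. \emph{Int. J. Math. Math. Sci.}, Art. ID 978635, 2010.

\bibitem{EW} B.~Elias and G.~Williamson. Soergel calculus. \emph{Represent. Theory}, 20:295--374, 2016.

\bibitem{Gait} D.~Gaitsgory. Construction of central elements in the affine Hecke algebra via nearby cycles. \emph{Invent. Math.}, 144:253--280, 2001.

\bibitem{GH} E.~Gorsky and M.~Hogancamp. Hilbert schemes and $y$-ification of Khovanov--Rozansky homology. arXiv:1712.03938.

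\bibitem{HRW1} M.~Hogancamp, D.~E.~V. Rose, and P.~Wedrich. A skein relation for singular Soergel bimodules. arXiv:2107.08117.

\bibitem{HRW2} M.~Hogancamp, D.~E.~V. Rose, and P.~Wedrich. Link splitting deformation of colored Khovanov--Rozansky homology. arXiv:2107.09590.

\bibitem{Kassel} C.~Kassel. Cyclic homology, comodules, and mixed complexes. \emph{J. Algebra}, 107:195--216, 1987.

\bibitem{Kh} M.~Khovanov. Triply-graded link homology and Hochschild homology of Soergel bimodules. \emph{Internat. J. Math.}, 18:869--885, 2007.

\bibitem{LMRSW} Y.~L. Liu, A.~Mazel-Gee, D.~Reutter, C.~Stroppel, and P.~Wedrich. A braided monoidal $(\infty,2)$-category of Soergel bimodules. arXiv:2401.02956.

\bibitem{MMV} M.~Mackaay, V.~Miemietz, and P.~Vaz. Evaluation birepresentations of affine type $A$ Soergel bimodules. \emph{Adv. Math.}, 436, 2024.

\bibitem{RZ} M.~Rapoport and Th.~Zink. \"Uber die lokale Zetafunktion von Shimuravariet\"aten. Monodromiefiltration und verschwindende Zyklen in ungleicher Charakteristik. \emph{Invent. Math.}, 68:21--101, 1982.

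\bibitem{Will} G.~Williamson. Singular Soergel bimodules. \emph{Int. Math. Res. Not. IMRN}, (20):4555--4632, 2011.

\end{thebibliography}

\end{document}
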